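\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PA}{\mathscr P}
\newcommand{\CC}{\mathcal C}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\fp}{\mathrm{f.p.}\!}

\title{\textbf{The criticality of quadratic reversible centers at the outer boundary:\\ the two remaining segments}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the critical periodic orbits of Loud's centers $X_\mu=y(x-1)\partial_x+(x+Dx^2+Fy^2)\partial_y$, $\mu=(D,F)$, that bifurcate from the outer boundary of the period annulus. Their maximal number, the criticality, was known outside the segments $\{-1\}\times[0,1]$ and $\{0\}\times[0,2]$. On these segments it was not known to be finite. We compute it at every point of both. The answer involves a new threshold $F_*\in(0,\frac14)$, and it partly confirms and partly refutes a conjecture of Mar\'{\i}n and Villadelprat. It follows that the criticality is at most two for all $\mu\in\R^2$, and that the number of critical periodic orbits of quadratic reversible centers is uniformly bounded.
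\end{abstract}

\section{Introduction and statement of the results}

Chicone \cite{Chicone} conjectured that a quadratic center has at most two critical periodic orbits, and that it has none unless it is reversible. Monotonicity of the period function is known for the Hamiltonian centers \cite{CG} and for those of codimension four \cite{Zhao}. The recent preprint \cite{LL} completes the proof for the generalized Lotka--Volterra centers. A reversible center can be written as $\dot x=-y+Bxy$, $\dot y=x+Dx^2+Fy^2$, and it has no critical periodic orbits if $B=0$, see \cite{GGV}. After a rescaling, what remains is the family
\begin{equation}\label{loud}
X_\mu:\qquad \dot x=-y+xy,\qquad \dot y=x+Dx^2+Fy^2,\qquad \mu=(D,F)\in\R^2 .
\end{equation}
For this family even the existence of a bound independent of $\mu$ has been open. At most two critical periodic orbits bifurcate from the center \cite{CJ}. The difficulty lies at the outer boundary $\Pi_\mu$ of the period annulus, to which the period function does not extend smoothly. The maximal number of critical periodic orbits that bifurcate from $\Pi_{\hat\mu}$ is called the \emph{criticality} and is denoted here by $\Crit(\hat\mu)$, see Definition~\ref{def}. The closest earlier results are the following.

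\begin{itemize}
\item Marde\v si\'c, Mar\'{\i}n and Villadelprat \cite{MMV} found a curve $\Gamma_B$ of bifurcation parameters and proved that, apart from some straight lines, there are no others. They conjectured that $\{0\}\times[0,\frac12]$ also consists of bifurcation parameters. This was proved for $\{0\}\times[\frac14,\frac12]$ in \cite{MV06}.
\item Rojas and Villadelprat \cite{RV} proved that the criticality is one on the arc of $\Gamma_B$ given by $D=\mathcal G(F)$, $\frac43<F<\frac32$. Rojas \cite{Rojas} obtained the same value for $F=2$, $D\in(-2,0)\setminus\{-\frac12\}$.
\item Mar\'{\i}n and Villadelprat \cite{MV22} computed the criticality at every parameter outside
\[
\Sigma:=\big(\{-1\}\times[0,1]\big)\cup\big(\{0\}\times[0,2]\big).
\]
On $\Sigma$ the outer boundary has a nilpotent singularity and their expansions do not apply. They pointed out that finiteness on $\Sigma$ is what is missing for a uniform bound. They conjectured that the criticality is $0$ on $\{-1\}\times[0,1]$, is $1$ on $\{0\}\times(0,2]$, and is $2$ at $(0,0)$.
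\end{itemize}

Our main result gives the criticality on all of $\Sigma$, including the isochronous centers $(0,\frac14)$ and $(0,1)$. At some points of $\Sigma$ the period annulus changes abruptly. For this reason we also compute a number $\Crit^*\geqslant\Crit$, which counts all the critical periodic orbits that leave the compact subsets of the unperturbed annulus.

\begin{thmx}\label{A}
There exists $F_*\in(0,\frac14)$ such that, for every $\hat\mu\in\Sigma$,
\[
\Crit(\hat\mu)=\Crit^*(\hat\mu)=
\begin{cases}
0&\text{if }\hat\mu\in\{-1\}\times[0,1]\text{ or }\hat\mu\in\{0\}\times[0,F_*),\\
2&\text{if }\hat\mu\in\{0\}\times[F_*,\frac14],\\
1&\text{if }\hat\mu\in\{0\}\times(\frac14,2].
\end{cases}
\]
\end{thmx}

Thus the conjecture of \cite{MV22} holds on $\{-1\}\times[0,1]$ and on $\{0\}\times(\frac14,2]$, and it fails at every point of $\{0\}\times[0,\frac14]$. The conjecture of \cite{MMV} fails on $\{0\}\times[0,F_*)$. The number $F_*$ is characterized in Lemma~\ref{threshold}. A rough numerical evaluation, which we do not use, gives $F_*\approx0.245$.

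\begin{corx}\label{B}
The inequality $\Crit(\mu)\leqslant2$ holds for all $\mu\in\R^2$. Moreover, there exists $n_0\in\mathbb N$ such that every quadratic reversible center has at most $n_0$ critical periodic orbits.
\end{corx}

Together with \cite{CG,LL,Zhao}, this gives a uniform bound for all quadratic centers.

We use no normal forms. We normalize the turning points of the orbit and then differentiate the period. This is a classical device, and here it gives two exact formulas for the derivative. Near $D=0$ the relevant variable is the product of $D$ and the size of the orbit. This rescaling is in the spirit of the blow-up in \cite{MV06}, and we count the zeros of the resulting limit functions exactly. At the two isochrones we divide by the parameters, as is done in \cite{CJ} and \cite{MV22}.

Section~\ref{S2} contains the definitions and the results that we quote. Section~\ref{S3} contains the proofs.

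\section{Definitions and previous results}\label{S2}

Let $\PA_\mu$ be the period annulus of the origin of \eqref{loud}. Its outer boundary $\Pi_\mu$ is its boundary in $\mathbb{RP}^2$ with the origin removed. In the variable $z=1-x$ the system reads
\[
\dot z=yz,\qquad \dot y=P(z)+Fy^2,\qquad P(z):=(1-z)(1+D-Dz).
\]
On the half-plane $z>0$, which contains $\PA_\mu$, it has the first integral
\[
E=\tfrac12z^{-2F}y^2+V(z),\qquad V(z):=-\int_1^z\zeta^{-2F-1}P(\zeta)\,d\zeta .
\]
The orbits in $\PA_\mu$ are parametrized by their energy $E\in(0,E^*(\mu))$, where $E^*(\mu)\leqslant\infty$. The orbit of energy $E$ meets $y=0$ at two points $z_-<1<z_+$. We write
\[
P_\pm=P(z_\pm),\qquad M=z_+/z_-,\qquad Y(z)=z^{2F}(E-V(z)).
\]
Then $P_->0>P_+$, and the period is
\begin{equation}\label{T}
T(E)=\sqrt2\int_{z_-}^{z_+}Y^{-1/2}\,\frac{dz}z=\frac1{\sqrt2}\oint Y^{-1/2}\,\frac{dz}z .
\end{equation}
Here $\oint$ is taken along a loop around $[z_-,z_+]$. Half of a loop integral of this kind is the Hadamard finite part of the real integral, which we denote by f.p. An orbit is \emph{critical} if its energy is an isolated zero of $T'$.

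\begin{defi}\label{def}
Fix $\hat\mu\in\R^2$, and let $d_H$ be the Hausdorff distance in $\mathbb{RP}^2$. Counting critical orbits $\gamma\subset\PA_\mu$, we set
\begin{align*}
\Crit(\hat\mu)&=\inf_{\delta,\varepsilon>0}\ \sup_{\|\mu-\hat\mu\|\leqslant\delta}\#\{\gamma: d_H(\gamma,\Pi_{\hat\mu})\leqslant\varepsilon\},\\
\Crit^*(\hat\mu)&=\inf_{\delta>0,\ E_0<E^*(\hat\mu)}\ \sup_{\|\mu-\hat\mu\|\leqslant\delta}\#\{\gamma: E(\gamma)>E_0\}.
\end{align*}
A sequence of orbits $\gamma_n\subset\PA_{\mu_n}$ with $\mu_n\to\hat\mu$ is \emph{escaping} if $\liminf E(\gamma_n)\geqslant E^*(\hat\mu)$. It is \emph{critical} if, in addition, every $\gamma_n$ is critical.
\end{defi}

The first number is the criticality of \cite{MV22,RV}. For $\mu$ close to $\hat\mu$, the orbits with energy at most $E_0<E^*(\hat\mu)$ stay in a compact subset of $\PA_{\hat\mu}\cup\{0\}$. Hence $\Crit\leqslant\Crit^*$.

In \cite{MV22,RV} the definition is given assuming that $\Pi_\mu$ varies continuously at $\hat\mu$. This fails on part of $\Sigma$. For example, if $0<F<\frac12$, the annulus is bounded by an ellipse for $D=-1$ and fills the half-plane for $-1<D<0$. The number $\Crit^*$ includes the orbits in the region that is gained.

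\begin{thm}[{\cite[Theorem A]{MV22}}]\label{MV}
If $\hat\mu\notin\Sigma$, then the criticality is defined in the sense of \cite{MV22}, so that $\Pi_\mu$ varies continuously at $\hat\mu$, and $\Crit(\hat\mu)\leqslant2$. If $\hat\mu\in\{0\}\times[\frac14,2]$, then $\Crit(\hat\mu)\geqslant1$.
\end{thm}

\begin{thm}[\cite{MaV}]\label{rect}
If $\mu\notin(-7,2)\times(0,4)$, then the period function is increasing and there are no critical periodic orbits.
\end{thm}

We also use that the centers with $\mu=(0,\frac14)$ and $\mu=(0,1)$ are isochronous \cite{Loud}.

\section{Proof of Theorem A}\label{S3}

By Theorem~\ref{rect} we may assume throughout that $F>0$. We argue along escaping sequences with limit $\hat\mu=(\hat D,\hat F)$. We omit the index $n$ and pass to subsequences freely. Assertions are meant for large $n$, and the constants in $O$, $\lesssim$ and $\asymp$ do not depend on $n$.

\subsection{Two formulas for the derivative}

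Set
\[
\kappa=2F(1-F)(1-2F),\qquad \Delta=1+D-F+\kappa E,\qquad N(z)=(1-F)(1+2D)+(2F-1)Dz .
\]
If $F\neq\frac12,1$, then
\begin{equation}\label{hq}
Y=hz^{2F}+q(z),\qquad h=\frac\Delta\kappa,\qquad q(z)=-\frac{1+D}{2F}+\frac{1+2D}{2F-1}z+\frac{D}{2-2F}z^2 .
\end{equation}
Comparing coefficients gives the following identity, which extends to all $F>0$ by continuity:
\begin{equation}\label{id}
\Delta z^{2F}=\kappa Y(z)+zN(z)+(1-F)(1-2F)P(z).
\end{equation}

\begin{lema}\label{affine}
There are positive functions $A_\pm(E,\mu)$ such that
\[
T'=A_+\frac{N(z_+)}{|P_+|}-A_-\frac{N(z_-)}{P_-}.
\]
Suppose that at some energy $T'=0$, $\Delta>0$ and $N(z_\pm)>0$, and that $\varrho:=\frac{N(z_+)P_-}{N(z_-)|P_+|}$ has positive derivative with respect to $E$. Then $T''>0$ at that energy.
\end{lema}

\begin{proof}
In the variable $\xi=1/z$ we have $T=2\int W^{-1/2}d\xi$ with $W=2\xi^2Y(1/\xi)$. By \eqref{hq} and continuity in $F$,
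\[
-\tfrac12W''=\omega(\xi):=(1+D-\Delta\xi^{-2F})/F .
\]
Let $X(t)=(1-t)/z_++t/z_-$. Since $W$ vanishes at $X(0)$ and $X(1)$,
\[
T=2\int_0^1\Omega^{-1/2}ds,\qquad \Omega(s)=2\int_0^1\min(s,t)\big(1-\max(s,t)\big)\,\omega(X(t))\,dt .
\]
Let a dot denote $d/dE$. The derivative of $\omega(X)$ is $X^{-2F-1}\ell$, where $\ell=2\Delta\dot X-\kappa X/F$ is affine in $t$. From $V(z_\pm)=E$ we get $(1/z_\pm)^{\textstyle\cdot}=z_\pm^{2F-1}/P_\pm$. So, by \eqref{id}, the values of $\ell$ at $t=0$ and $t=1$ are $\ell_+=2N(z_+)/P_+$ and $\ell_-=2N(z_-)/P_-$. Therefore
\[
T'=-\int_0^1\Omega^{-3/2}\dot\Omega\,ds=-\tfrac12(A_+\ell_++A_-\ell_-),
\]
where $A_\pm$ are integrals of positive functions.

Substituting $\dot X=(\ell+\kappa X/F)/(2\Delta)$, the second derivative of $\omega(X)$ is
\[
X^{-2F-1}\Big(\dot\ell-\frac{(2F+1)\kappa}{2F\Delta}\,\ell\Big)-\frac{2F+1}{2\Delta}X^{-2F-2}\ell^2 .
\]
Also $T''=\int_0^1(\frac32\Omega^{-5/2}\dot\Omega^2-\Omega^{-3/2}\ddot\Omega)\,ds$. If $\Delta>0$ and $T'=0$, it follows that
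\[
T''\geqslant-\tfrac12(A_+\dot\ell_++A_-\dot\ell_-)=\tfrac12A_-\ell_-\,\dot\varrho/\varrho>0 .\qedhere
\]
\end{proof}

The second formula involves the function
\[
Z(z):=z^{2F}\int_{z_-}^z\zeta^{-2F}P'(\zeta)\,d\zeta=zY'(z)-(z/z_-)^{2F}P_- .
\]
It is the derivative of $Y(z_-v)=v^{2F}\int_1^vs^{-2F-1}P(z_-s)\,ds$ with respect to $\log z_-$ at fixed $v=z/z_-$.

\begin{lema}\label{shift}
Suppose that $M\to\infty$, that $|P|\lesssim|P_+|$ on the complex disc $|z|\leqslant2z_+$, and that $|P|\asymp|P_+|$ on $[z_+/4,z_+]$. Then $T'$ has the sign of
\[
\int_{z_-}^{z_+/4}ZY^{-3/2}\,\frac{dz}z+O(R),\qquad R:=\frac{|Z(z_+)|}{|P_+|^{3/2}}=\frac{|P_+|+M^{2F}P_-}{|P_+|^{3/2}} .
\]
\end{lema}

\begin{proof}
Write \eqref{T} in the variable $v$ and differentiate. Since $dE/d\log z_-=-z_-^{-2F}P_-<0$, we see that $T'$ is a positive multiple of $\oint ZY^{-3/2}dz/z$. As $Z(z_-)=0$, the loop can be collapsed onto the real axis, except for a circle $|z/z_+-1|=r$ with $r$ small and fixed. On this circle, and on the segment joining it to $z_+/4$, the equation $zY'=2FY+P$ gives $|Y|\asymp|P_+|$ and $|Z|\lesssim|Z(z_+)|$.
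\end{proof}

\subsection{The segment $D=-1$}

\begin{prop}\label{minus1}
If $\hat\mu\in\{-1\}\times[0,1]$, then $T'>0$ along every escaping sequence.
\end{prop}

\begin{proof}
Put $\delta=1+D\to0$, so that $P=(1-z)(\delta+(1-\delta)z)$. The potential $V$ converges locally uniformly on $(0,\infty)$, and its limit shows that $z_-\to0$. If $\hat F<\frac12$, it also shows that $\liminf z_+\geqslant\frac{2-2\hat F}{1-2\hat F}$. In that case $N\to(1-2\hat F)z-(1-\hat F)$ gives $N(z_-)<0<N(z_+)$, and Lemma~\ref{affine} applies.

Let $\hat F\geqslant\frac12$. Then $E\to\infty$ and $z_+\to\infty$. We claim that we may assume
\begin{equation}\label{red}
z_+^{1-2F}\lesssim1,\qquad\text{and}\qquad z_-^{2F-1}\lesssim1\ \text{ if }\delta>0 .
\end{equation}
This is clear if $F\geqslant\frac12$. If $F<\frac12$, then $\hat F=\frac12$ and $N(z_-)\to-\frac12$, so Lemma~\ref{affine} settles the case $N(z_+)\geqslant0$. If $N(z_+)<0$, then $(1-2F)z_+\leqslant\frac12+o(1)$. Hence $z_+^{1-2F}\to1$ and $E=V(z_+)\leqslant(1+o(1))z_+$. For $\delta>0$ we also have
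\[
E\geqslant\int_{z_-}^1\zeta^{-2F}(1-\zeta)\,d\zeta\geqslant\frac{1-z_-^{1-2F}}{1-2F}-1 ,
\]
and so $z_-^{1-2F}\geqslant\frac12-o(1)$. This proves the claim.

We now apply Lemma~\ref{shift}. Let $m=z_-+\max(\delta,0)\to0$. Since $P$ increases near $0$, we have $E\gtrsim z_-^{-2F}P_-$. By \eqref{red} this gives $m\lesssim z_-E$. On $[2z_-,3z_-]$ we have $Z\gtrsim z_-$ and $Y\lesssim m$. So this interval contributes to the integral at least a constant times
\[
z_-m^{-3/2}\gtrsim m^{-1/2}E^{-1}\gg E^{-1}.
\]
Next, $P'\geqslant\frac14$ on $[z_-,\frac14]$ and $\int_{z_-}^{1/4}\zeta^{-2F}d\zeta\to\infty$. Hence $Z>0$ on $(z_-,2]$. For $z\geqslant2$ we have $V(z)\asymp\int_1^z\zeta^{1-2F}d\zeta$, and so $-Z\lesssim z^{2F}V$. It therefore suffices to show that
\[
I:=\int_2^{z_+/4}z^{-F}V(E-V)^{-3/2}\,\frac{dz}z\qquad\text{and}\qquad R\lesssim z_+^{-1}+z_+^{2F-3}E
\]
are both $O(E^{-1})$.

If $\hat F<1$, then $V\asymp z^{2-2F}$, and $E-V\asymp E$ on the range of $I$. By \eqref{red}, $I\lesssim E^{-3/2}z_+^{1-F}\asymp E^{-1}$ and $R\lesssim z_+^{-1}\lesssim E^{-1}$.

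If $\hat F=1$, then $V\lesssim z^{1/10}$. Thus $z_+\gtrsim E^{10}$ and $R\lesssim E^{-4}$. The part of $I$ where $V\leqslant E/2$ is $O(E^{-3/2})$. On the remaining part $z\gtrsim E^{10}$ and $E-V\geqslant V(4z)-V(z)\gtrsim z^{-1/10}$, so this part is $O(E^{-5})$.
\end{proof}

\subsection{The segment $D=0$: the limit functions}

From now on $\hat\mu=(0,\hat F)$ with $0\leqslant\hat F\leqslant2$. A sequence is then escaping if and only if $z_+\to\infty$. Put
\[
w=\frac z{z_+},\qquad\tau=\frac{-Dz_+}{1+2D},\qquad\eta=\frac{1+D}{(1+2D)z_+},\qquad a=1-2F,\qquad p=2-2F .
\]
Then $-P(z)=(1+2D)z_+(w+\tau w^2-\eta)$ and $Y(z)=(1+2D)z_+U(w)$, where
\[
U(w)=w^{2F}\int_w^1\zeta^{-2F-1}(\zeta+\tau\zeta^2-\eta)\,d\zeta .
\]
We have $\eta\to0$ and $\tau>-1$, and $\tau$ has the sign of $-D$. We may assume that $\tau\to\hat\tau\in[-1,\infty]$. For fixed $\mu$, the derivative with respect to $\log z_+$ is $\partial:=\tau\partial_\tau-\eta\partial_\eta$. When $\hat\tau=\infty$ we also use $\beta=1/\tau$, $\varepsilon=\eta/\tau$ and, for $F\neq\frac12,1$,
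\begin{equation}\label{Ut}
\tilde U:=\frac U\tau=\frac{w^{2F}-w^2}p+\beta\,\frac{w^{2F}-w}a-\varepsilon\,\frac{1-w^{2F}}{2F}.
\end{equation}

\begin{lema}\label{contour}
In each of the following cases there is a fixed path $\CC$ on which the stated bound holds. It leaves $0$ and returns to $0$ along two rays $\arg w=\pm\varphi$, and it goes around $w=1$.
\begin{enumerate}[(i)]
\item If $-1<\hat\tau<\infty$ and $0<\hat F<\frac13$, then $|U|\gtrsim|w|^{2F}+\eta$.
\item If $-1<\hat\tau<\infty$ and $\hat F>\frac34$, then $|U|\gtrsim|w|+\eta$.
\item If $\hat\tau=\infty$, $\hat F>0$, $a>0$ and $\beta/a\to0$, then $|\tilde U|\gtrsim|w|^{2F}+\varepsilon$.
\item If $\hat\tau=\infty$ and $\hat F>\frac32$, then $|\tilde U|\gtrsim|w|^2+\beta|w|+\varepsilon$.
\end{enumerate}
Moreover, $\CC$ can replace the loop in $\oint f_0U^{-j/2}dw/w$ whenever $f_0$ is a sum of positive powers of $w$.
\end{lema}

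\begin{proof}
Write $U=f-\eta/(2F)$ in the first two cases and $\tilde U=f-\varepsilon/(2F)$ in the last two. Consider a sector $|w|\leqslant w_0$, $|\arg w|\leqslant\varphi$, with $w_0$ and $\varphi$ small. There $f$ and $wf'$ are given, with small relative errors, by the leading terms of $f$. These are a positive multiple of $w^{2F}$ in (i) and (iii), a positive multiple of $w$ in (ii), and $w^2/|p|+\beta w/|a|$ in (iv).

Hence $\operatorname{Re}(wf'/f)\asymp1$ in the sector, so that $\arg f$ has the sign and the order of magnitude of $\arg w$. Consequently the only zero of $U$ in the sector is the real one, $1/M$, and the bounds hold on the two rays.

On a complex neighbourhood of $[w_0,1]$, the function $U$ (or $\tilde U$) converges uniformly. The only zero of the limit in $[w_0,1]$ is a simple one at $w=1$. After reducing $\varphi$, we can close the rays around $w=1$ without meeting or enclosing other zeros. Finally $U(0)\neq0$, so the left end of the loop can be pushed to $w=0$.
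\end{proof}

By \eqref{T}, $T'=-2^{-3/2}\oint z^{2F}Y^{-3/2}dz/z$. Since $\oint Y'Y^{-3/2}dz=0$, formula \eqref{hq} also gives $2FhT'=2^{-3/2}\oint q'Y^{-3/2}dz$, and $h>0$ when $F<\frac12$. Therefore $T'$ is a positive multiple of
\begin{equation}\label{Psi}
\Psi(\tau,\eta,F):=
\begin{cases}
\displaystyle-\int_\CC\Big(\frac wa+\frac{2\tau w^2}p\Big)U^{-3/2}\,\frac{dw}w&\text{if }0<\hat F<\frac13,\\[10pt]
\displaystyle-\int_\CC w^{2F}U^{-3/2}\,\frac{dw}w&\text{if }\hat F>\frac34 .
\end{cases}
\end{equation}
Let $G(\tau,F)=\Psi(\tau,0,F)$. In cases (i) and (ii), the integrands are dominated by the integrable functions $|w|^{-3F}$ and $|w|^{2F-5/2}$, respectively. Applying $\partial_\tau$, $\partial_F$ or $\eta\partial_\eta$ worsens these bounds by at most a logarithm. By dominated convergence,
\begin{equation}\label{conv}
\Psi\to G\quad\text{and}\quad(\eta\partial_\eta)^j\Psi\to0\ \ (j\geqslant1)\quad\text{as }\eta\to0,
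\end{equation}
locally uniformly for $\tau\in(-1,\infty)$, and together with all derivatives in $(\tau,F)$.

We first study $G$ for $0<F<\frac13$. Put $\lambda=(1+a\tau/p)^{1/a}$, $\xi=\lambda/w$ and $c=a\tau\lambda/p$. Then $c$ has the sign of $\tau$, and $dc/d\tau>0$ for $\tau>-1$. For $\eta=0$ we have $\xi^2U=\frac\lambda a(\xi^p-\xi-c)$. So $G$ is a positive multiple of
\[
\Theta(c):=-\fp\int_\lambda^\infty(\xi+2c)(\xi^p-\xi-c)^{-3/2}d\xi .
\]

\begin{lema}\label{shape}
Let $0<F<\frac13$. Then $\Theta'$ has exactly one zero $c_m$, and $c_m>0$, $\Theta''(c_m)>0$. Moreover $\Theta(c)>0$ for large $c$. The value $\Theta(0)$ has the sign of $\frac14-F$, and its zero at $F=\frac14$ is simple.
\end{lema}

\begin{proof}
Let $\xi(H)$ be the increasing branch of the inverse of $H=\xi^p-\xi$, and let $\phi(H)=-H\xi''(H)$. Write $H=c+t$ and integrate by parts, using $a\xi\xi'=\xi-pH\xi'$. This gives
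\[
\Theta(c)=-2\int_0^\infty\Big(\frac{2F}a\phi-\xi'-2t\xi''\Big)(c+t)\;t^{-1/2}dt .
\]
After differentiation in $c$, the last two terms become the $t$-derivative of $-2t^{1/2}\xi''(c+t)$ and contribute nothing. Hence
\begin{equation}\label{Tp}
\Theta'(c)=-\frac{2F}a\int_0^\infty\big(\phi(c+t)-\phi(c)\big)t^{-3/2}dt .
\end{equation}
The variable $\sigma=1-\xi^{-a}\in(-a,1)$ increases with $H$ and has the sign of $H$. In terms of it,
\[
\phi=\frac{pa\,\sigma(1-\sigma)}{(a+\sigma)^3},\qquad S:=\frac{H\phi'}\phi=\frac{a(a-2p\sigma+\sigma^2)}{(a+\sigma)^2}.
\]
So $\phi$ has the sign of $H$, increases up to a point $c_1>0$, and then decreases. By \eqref{Tp}, $\Theta'<0$ for $c\leqslant0$ and $\Theta'>0$ for $c\geqslant c_1$. For $0<c<c_1$,
\[
-\frac{a\,c^{1/2}\,\Theta'(c)}{2F\phi(c)}=\int_1^\infty\Big(\frac{\phi(cs)}{\phi(c)}-1\Big)(s-1)^{-3/2}ds .
\]
The function $S$ is positive and decreasing on $(0,c_1)$, and it is negative beyond $c_1$. Thus $S(cs)<S(c)$ for $s>1$, and the last integral has negative derivative in $c$. This proves the first assertion.

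Rescaling $\xi$ by $c^{1/p}$ shows that $c^{1/2-1/p}\Theta(c)\to-\frac2pB(-\frac12,\frac32-\frac1p)>0$ as $c\to\infty$.

Finally put $k=1/a\in(1,3)$ and $x_n=n-\frac12$. Expand the loop integral in powers of $c$, using
\[
\fp\int_1^\infty\xi^jH^{-\nu}d\xi=kB\big(1-\nu,\nu+k(\nu-1-j)\big).
\]
For small $c$ we obtain
\begin{equation}\label{series}
\Theta(c)=2\sqrt\pi\,k(k-1)\sum_{n\geqslant0}x_n\frac{\Gamma(1+(k+1)x_n)}{\Gamma(1+kx_n)}\frac{(-c)^n}{n!}.
\end{equation}
In particular $\Theta(0)=2\sqrt\pi\,k\,\Gamma(\frac{3-k}2)/\Gamma(1-\frac k2)$, and $k=2$ corresponds to $F=\frac14$.
\end{proof}

\begin{lema}\label{threshold}
There is $F_*\in(0,\frac14)$ such that $\min\Theta$ is positive for $0<F<F_*$, zero for $F=F_*$, and negative for $F_*<F\leqslant\frac14$.
\end{lema}

\begin{proof}
Let $r_k=(k+1)^{k+1}/k^k$ and
\[
\alpha_n(k)=\sqrt{\frac k{k+1}}\;x_n\,r_k^{-x_n}\,\frac{\Gamma(1+(k+1)x_n)}{\Gamma(1+kx_n)} .
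\]
By \eqref{series}, a positive multiple of $\Theta(c/r_k)$ equals $\alpha_0(k)+g_k(c)$. Here $g_k$ is analytic on $[0,\infty)$, and its Taylor series is $\sum_{n\geqslant1}\alpha_n(-c)^n/n!$. We show that $\alpha_0$ and $\min g_k$ both decrease on $1<k\leqslant2$.

Let $\psi=\Gamma'/\Gamma$ and $\chi(t)=\frac1{e^t-1}-\frac1t+\frac12$. Binet's formula states that
\[
\psi(1+s)=\log s+\frac1{2s}-\int_0^\infty\chi(t)e^{-st}dt\qquad(s>0).
\]
For $n\geqslant1$, this formula and an integration by parts give
\[
\partial_k\log\alpha_n=\int_0^\infty Q(t)e^{-x_nt}dt,\qquad Q(t)=\frac{\chi'(t/k)}{k^2}-\frac{\chi'(t/(k+1))}{(k+1)^2}.
\]
The function $Q$ is bounded. It is positive because $t^2\chi'(t)=1-(t/2)^2/\sinh^2(t/2)$ is increasing. It follows that
\[
\partial_kg_k(c)=\int_0^\infty Q(t)\,e^{t/2}g_k(ce^{-t})\,dt ,
\]
first for small $c$, and then for all $c>0$ by analytic continuation. By Lemma~\ref{shape}, $g_k$ is negative between $0$ and its nondegenerate minimum point. Hence $\partial_k\min g_k<0$.

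With $u=(k-1)/2\in(0,\frac12)$ we have
\[
\alpha_0=\tfrac12(k+1)^{k/2}k^{(1-k)/2}\frac{\Gamma(1-u)}{u\,\Gamma(\frac12-u)},
\]
and therefore
\[
2\,\partial_k\log\alpha_0=\log\Big(1+\frac1k\Big)+\frac1{k(k+1)}-\frac1u-\psi(1-u)+\psi\big(\tfrac12-u\big)<\log2+\tfrac12-2<0 .
\]
So $\alpha_0+\min g_k$ is strictly decreasing. It tends to $+\infty$ as $k\to1$, because $\alpha_0\to\infty$ and $\min g_k\geqslant\min g_2$. It is negative at $k=2$, where $\alpha_0=0$. Its unique zero defines $F_*$.
\end{proof}

\begin{lema}\label{large}
Let $F>\frac34$ and $\tau>-1$. If $G(\tau,F)=0$, then $\partial_\tau G(\tau,F)<0$. Moreover, $G(0,F)=0$ only for $F=1$, and $\partial_FG(0,1)>0$.
\end{lema}

\begin{proof}
Take $t=\int_w^1\zeta^{-2F}(1+\tau\zeta)\,d\zeta\in(0,\infty)$ as the variable of integration. Then
\[
G=2\int_0^\infty\big(\nu|_{t=0}-\nu\big)t^{-3/2}dt,\qquad\nu=\frac{w^{F-1}}{1+\tau w}.
\]
At $(\tau,F)=(0,1)$ we have $\nu\equiv1$. The derivatives of $\nu|_{t=0}-\nu$ with respect to $\tau$ and $F$ are then $w-1<0$ and $-\log w>0$. At any other point with $(F-1)\tau\leqslant0$, the function $\nu$ is strictly monotone in $w$, so $G\neq0$.

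Suppose that $(F-1)\tau>0$. Put
\[
b=2F-2,\qquad \xi=\frac b{(b+1)\tau w}>0,\qquad H=\xi^b(1+\xi),
\]
and let $H_1$ be the value of $H$ at $w=1$. Up to positive factors independent of $w$, the variable $t$ equals $H-H_1$, and $\nu$ equals $\tilde\nu(H):=\xi^{1-b/2}/(b+(b+1)\xi)$. So $G$ is a positive multiple of
\[
\int_1^\infty\Big(1-\frac{\tilde\nu(H_1s)}{\tilde\nu(H_1)}\Big)(s-1)^{-3/2}ds .
\]
Let $\sigma=\xi/(1+\xi)$. We have $d\log H/d\log\xi=b+\sigma$, which is positive because $1+\tau w>0$. Moreover
\[
\frac{d\log\tilde\nu}{d\log H}=\frac{b(2-b-3\sigma)}{2(b+\sigma)^2},\qquad
\frac d{d\sigma}\,\frac{d\log\tilde\nu}{d\log H}=\frac{b(3\sigma-b-4)}{2(b+\sigma)^3}.
\]
The last expression has the sign of $-b$. Hence the derivative of the integral with respect to $H_1$ has the sign of $b$. Since $dH_1/d\tau$ has the sign of $-b$, the integral has negative derivative with respect to $\tau$.
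\end{proof}

\begin{prop}\label{finite}
Consider a critical sequence with $\hat F\in(0,\frac13)\cup(\frac34,2]$ and $-1<\hat\tau<\infty$. Then $G(\hat\tau,\hat F)=0$ and $\tau\neq0$. If $\partial_\tau G(\hat\tau,\hat F)\neq0$, then $T''$ has the sign of $\tau\,\partial_\tau G(\hat\tau,\hat F)$.
\end{prop}

\begin{proof}
At a zero of $T'$, the sign of $T''$ is that of $\partial\Psi$. So the result follows from \eqref{conv} if $\hat\tau\neq0$.

If $\hat\tau=0$, then Lemmas~\ref{shape} and~\ref{large} give $\hat F\in\{\frac14,1\}$, and they show that both partial derivatives of $G$ are nonzero at $(0,\hat F)$. By isochronicity, $\Psi(0,\eta,\hat F)=0$ for all small $\eta$. Hence \eqref{conv} yields
\[
\Psi=(\partial_\tau G+o(1))\,\tau+(\partial_FG+o(1))(F-\hat F),\qquad\eta\partial_\eta\Psi=o(|\tau|+|F-\hat F|).
\]
Thus $\Psi=0$ forces $|F-\hat F|\lesssim|\tau|$. If $\tau=0$, then $\mu=\hat\mu$, and an isochronous center has no critical orbits. So $\tau\neq0$ and $\partial\Psi=\tau(\partial_\tau G+o(1))$.
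\end{proof}

\subsection{The segment $D=0$: the other ranges}

The hypotheses of Lemma~\ref{shift} hold whenever $\hat\tau>-1$, and then $|P_+|\asymp z_+(1+|\tau|)$.

\begin{prop}\label{fatou}
We have $T'<0$ if $-1<\hat\tau<\infty$ and $\frac13\leqslant\hat F\leqslant\frac34$. The same holds if $\hat\tau=\infty$ and $1\leqslant\hat F\leqslant\frac32$.
\end{prop}

\begin{proof}
Let
\[
\varpi(\zeta)=\zeta^{-2F}\frac{1+|\tau|\zeta}{1+|\tau|},\qquad J(w)=\int_{1/M}^w\varpi,\qquad K(w)=\int_w^1\varpi .
\]
For $1/M\leqslant w\leqslant\frac14$ we have $-Z\gtrsim|P_+|w^{2F}J$ and $Y\lesssim|P_+|w^{2F}K$. Also $R\lesssim|P_+|^{-1/2}(J+K)$, where $J+K$ does not depend on $w$. Therefore
\[
-\frac1R\int_{z_-}^{z_+/4}ZY^{-3/2}\frac{dz}z\gtrsim\int_{1/M}^{1/4}w^{-F-1}\frac J{J+K}K^{-3/2}dw .
\]
Up to a constant, the lower limit of the last integrand is bounded below by
\begin{itemize}
\item $w^{-3\hat F}$ if $\hat\tau<\infty$ and $\frac13\leqslant\hat F<\frac12$;
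\item $w^{2\hat F-5/2}$ if $\hat\tau<\infty$ and $\frac12<\hat F\leqslant\frac34$;
\item $w^{2\hat F-4}$ if $\hat\tau=\infty$ and $1<\hat F\leqslant\frac32$;
\item $w^{-\hat F-1}|\log w|^{-3/2}$ if $\hat\tau<\infty$ and $\hat F=\frac12$, or if $\hat\tau=\infty$ and $\hat F=1$.
\end{itemize}
In the last three cases we have used that $J\to\infty$. None of these functions is integrable at $0$. By Fatou's lemma the right-hand side tends to infinity, and Lemma~\ref{shift} gives $T'<0$.
\end{proof}

\begin{prop}\label{infty}
Suppose that $\hat\tau=\infty$.
\begin{enumerate}[(a)]
\item If $0<\hat F<\frac13$, then $T'>0$.
\item If $\frac13\leqslant\hat F\leqslant\frac12$ and the sequence is critical, then $T''>0$.
\item If $\frac12<\hat F<2$, then $T'<0$.
\item If $\hat F=2$ and the sequence is critical, then $T''<0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U_0=(w^{2F}-w^2)/p$. For $0<F<\frac12$, a Beta integral gives
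\[
I_1:=\frac1p\int_\CC w^2U_0^{-3/2}\frac{dw}w=-4\sqrt{\frac\pi p}\;\frac{\Gamma((2-3F)/p)}{\Gamma(a/p)}\asymp-a .
\]

(a) By \eqref{Psi}, Lemma~\ref{contour}(iii) and dominated convergence, $\tau^{1/2}\Psi=-2I_1+o(1)>0$.

(b) We first locate the critical orbits when $\hat F>\frac13$. Here $E\to\infty$, $z_-\to0$ and $E\asymp z_-^{-2F}$. So
\[
M^{2F}\asymp z_+^{2F}V(z_+)\asymp z_+\tau+z_+^{2F}\int_1^{z_+}z^{-2F}dz .
\]
The last term is at most $z_+M^{o(1)}$. Hence $\Lambda:=M^{2F}/(z_+\tau)$ satisfies $1\lesssim\Lambda\lesssim1+M^{o(1)}/\tau$, and $R\asymp\Lambda^{3/2}M^{-F}$.

Now $Z\leqslant0$ on $[z_-,z_+]$, while $-Z\gtrsim z_-$ and $Y\lesssim1$ on $[2z_-,3z_-]$. By Lemma~\ref{shift}, $T'=0$ forces $z_-\lesssim R$. As $z_-=M^{2F-1}/(\Lambda\tau)$, this means that $\tau\gtrsim\Lambda^{-5/2}M^{3F-1}$. So $\tau$ exceeds a fixed positive power of $M$, and therefore $\Lambda\asymp1$. It follows that
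\[
\tau\gtrsim M^{3F-1},\qquad\varepsilon\asymp M^{-2F},\qquad|D|\asymp\tau^2M^{-2F}\gtrsim M^{-2a}.
\]
Since $D\to0$, we get $M^a\to\infty$. In particular $a\geqslant1/\log M>0$ and
\begin{equation}\label{bp}
\beta':=\beta/a\lesssim M^{1-3F}\log M\to0 .
\end{equation}
If $\hat F=\frac13$, then $a>0$ and $\beta'\to0$ trivially. So Lemma~\ref{contour}(iii) applies in all cases.

With $s=h^{-1/(2F)}$ we have $T=2^{-1/2}\oint(v^{2F}+q(sv))^{-1/2}dv/v$. At a zero of $T'$, the sign of $T''$ is that of $d^2T/ds^2$. This is a positive multiple of
\[
I=\int_\CC\Big[\frac34\Big(\beta'w+\frac{2w^2}p\Big)^2\tilde U^{-5/2}+\frac{w^2}p\,\tilde U^{-3/2}\Big]\frac{dw}w .
\]
For $\beta'=\varepsilon=0$, Beta integrals give the value $I_0=-2aI_1/p\asymp a^2$. By \eqref{Ut}, on $\CC$ we have
\[
|\tilde U^{-j/2}-U_0^{-j/2}|\lesssim|w|^{-jF}\big(\beta'+\varepsilon^{1/4}|w|^{-F/2}\big),\qquad j=3,5 .
\]
Therefore
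\[
|I-I_0|\lesssim\beta'+\varepsilon^{1/4}+\beta'^2\int_0^1r\,(r^{2F}+\varepsilon)^{-5/2}dr .
\]
If $\hat F=\frac13$, the last integral is bounded and $a\asymp1$, so $I>0$. If $\hat F>\frac13$, the integral is $O((1+M^{5F-2})\log M)$. By \eqref{bp}, $|I-I_0|$ is then bounded by a fixed negative power of $M$, whereas $I_0\gtrsim(\log M)^{-2}$. So again $I>0$.

(c) If $\frac12<\hat F<1$, then $N(z_+)=(1+2D)(1-F-(2F-1)\tau)<0<N(z_-)$, and Lemma~\ref{affine} applies. Proposition~\ref{fatou} covers $1\leqslant\hat F\leqslant\frac32$. If $\frac32<\hat F<2$, put $b=2F-2$. Lemma~\ref{contour}(iv) and dominated convergence give
\[
\tilde\Psi:=\tau^{3/2}\Psi=-\int_\CC w^{2F}\tilde U^{-3/2}\frac{dw}w=4\sqrt{\pi b}\;\frac{\Gamma((2F-3)/b)}{\Gamma((F-2)/b)}+o(1)<0 .
\]

(d) In the variables $(\beta,\varepsilon)$ we have $\partial=-\beta\partial_\beta-2\varepsilon\partial_\varepsilon$, and so
\[
\partial\tilde\Psi=-\frac32\int_\CC w^{2F}\Big(\beta\,\frac{w-w^{2F}}{2F-1}-\varepsilon\,\frac{1-w^{2F}}F\Big)\tilde U^{-5/2}\frac{dw}w .
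\]
Note that $\varepsilon/\beta^2=\eta\tau\to0$. Fix a large constant $L$. On the parts of the rays where $L\beta\leqslant|w|\leqslant1/L$, the integrand is a positive multiple of $\beta w^{2F-5}dw$, up to a small relative error. As $F\to2$, these two conjugate parts together contribute at least a constant times $\beta\int_{L\beta}^{1/L}r^{2F-5}dr$.

By Lemma~\ref{contour}(iv), the rest of $\CC$ contributes $O(\beta(1+\beta^{2F-4}))$. This is negligible: since $F\to2$ and $\beta\to0$, both $\int_{L\beta}^{1/L}r^{2F-5}dr$ and its product with $\beta^{4-2F}$ tend to infinity. Hence $\partial\tilde\Psi<0$.
\end{proof}

\begin{prop}\label{saddle}
If $\hat F>0$ and $\hat\tau=-1$, then $T''>0$ along every critical sequence.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma~\ref{affine}. Here $D>0$, $N(z_+)\to\hat F>0$ and $P_+=o(z_+)$. So $\Delta>0$ by \eqref{id}, and $N(z_-)>0$ because $T'=0$. Next,
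\[
\partial\log\frac{N(z_+)}{|P_+|}=O(1)-\frac{1+2\tau}{1+\tau-\eta}\to+\infty .
\]
Finally, $P'N-PN'<0$ at $z_-$. Indeed, $P'(z_-)\leqslant-1$. If $F\geqslant\frac12$, then $N'\geqslant0$. If $F<\frac12$, then $N(z_-)\geqslant\frac14$ and $PN'\to0$. As $z_-$ decreases with $E$, the quotient $P_-/N(z_-)$ increases. Hence $\dot\varrho>0$.
\end{proof}

\begin{prop}\label{origin}
If $\hat\mu=(0,0)$, then $T'>0$ along every escaping sequence.
\end{prop}

\begin{proof}
Here $z_-\to0$ and $E\asymp z_+^{1-2F}(1+|\tau|)\to\infty$. Fix a small $w_0>0$ and let $z_c=w_0z_+$. Write $T=\sqrt2\,(T_1+T_2)$, where $T_1$ and $T_2$ are the parts of the real integral in \eqref{T} over $[z_-,z_c]$ and $[z_c,z_+]$. We keep $z_c$ fixed when differentiating. Then
\[
-\frac{dT_1}{d\log z_-}=Y(z_c)^{-1/2}+\frac12\int_{z_-}^{z_c}ZY^{-3/2}\frac{dz}z,\qquad|Z|\lesssim(z-z_-)(1+|D|z).
\]
For $z\leqslant1/E$ we have $Y\gtrsim1-z_-/z$. So this range contributes $O(1/E)=o(z_c^{-F}E^{-1/2})$ to the integral.

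On $[1/E,1]$ we have $V\lesssim E^{1/2}$. On $[1,z_c]$ we have $V\lesssim z_c^{1-2F}(1+|D|z_c)\lesssim w_0^{1/2}E$. So $Y\asymp z^{2F}E$ on the remaining range, and this range contributes $O(w_0^{1/2}z_c^{-F}E^{-1/2})$. The constants so far do not depend on $w_0$. For small $w_0$ we conclude that
\[
-dT_1/d\log z_-\geqslant\tfrac12z_c^{-F}E^{-1/2}.
\]
Moreover $|dE/d\log z_-|=z_-^{-2F}P_-=o(E)$, because $z_-^{2F}E\gtrsim\int_1^{1/(2z_-)}v^{-2F-1}dv\to\infty$. Hence $dT_1/dE\gg z_+^{-F}E^{-3/2}$.

In $T_2$ take $v=V(z)$ as the variable. Then $T_2=\int_{V(z_c)}^E\nu(v)(E-v)^{-1/2}dv$ with $\nu=z^F/|P|$. Therefore
\[
\frac{dT_2}{dE}\geqslant\int_{V(z_c)}^E\nu'(v)(E-v)^{-1/2}dv,\qquad
\nu'=\frac{z^{3F}}{P^2}\Big(F-\frac{w+2\tau w^2}{w+\tau w^2-\eta}\Big).
\]
Where $\nu'<0$ we have $1+2\tau w>0$, and so $w+\tau w^2-\eta\gtrsim1+|\tau|$. Thus $-\nu'\lesssim z_+^{-F}E^{-2}$, and $-dT_2/dE\lesssim z_+^{-F}E^{-3/2}$. Adding the two estimates gives $T'>0$.
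\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{A}]
A property that holds along a subsequence of every critical sequence holds for all critical orbits with $E>E_0$, provided that $E_0$ is close to $E^*(\hat\mu)$ and $\mu$ is close to $\hat\mu$. We consider only these orbits. Recall also that $T'$ has at most one zero on an interval if $T''$ has the same nonzero sign at all its zeros there.

Propositions~\ref{minus1} and~\ref{origin} give $\Crit^*=0$ on $\{-1\}\times[0,1]$ and at $(0,0)$. Now let $\hat\mu=(0,\hat F)$ with $\hat F>0$.

\emph{Case $\frac34<\hat F\leqslant2$.} By Lemma~\ref{large} and Propositions~\ref{finite}, \ref{infty} and~\ref{saddle}, at every critical orbit $D\neq0$ and $T''$ has the sign of $D$. So $\Crit^*\leqslant1$.

\emph{Case $\frac13\leqslant\hat F\leqslant\frac34$.} By Propositions~\ref{fatou}, \ref{infty} and~\ref{saddle}, $T''>0$ at every critical orbit. So $\Crit^*\leqslant1$.

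\emph{Case $\frac14<\hat F<\frac13$.} Here $\Theta(0)<0$, so Lemma~\ref{shape} gives $c\,\Theta'(c)>0$ at every zero of $\Theta$. By Propositions~\ref{finite}, \ref{infty} and~\ref{saddle}, again $T''>0$ at every critical orbit. So $\Crit^*\leqslant1$.

In these three cases Theorem~\ref{MV} gives $\Crit\geqslant1$, and so $\Crit=\Crit^*=1$.

\emph{Case $0<\hat F\leqslant\frac14$.} By Lemma~\ref{shape}, $G(\tau,\hat F)>0$ for $\tau<0$, and $\partial_\tau G(0,\frac14)<0$. Propositions~\ref{finite} and~\ref{saddle} then show that there are no critical orbits for $D=0$, and that all of them have $T''>0$ for $D>0$. So there is at most one for $D>0$. If $\hat F<\frac14$, there is none. Indeed, $G(0,\hat F)>0$ allows us to choose $E_0$ such that $T'(E_0)>0$ for all $\mu$ near $\hat\mu$, and the first zero of $T'$ after $E_0$ would have $T''\leqslant0$.

Let $D<0$. By Propositions~\ref{finite} and~\ref{infty}(a), at every critical orbit $\tau$ is close to a zero of $G(\cdot,\hat F)$. Lemmas~\ref{shape} and~\ref{threshold} leave three possibilities.
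\begin{itemize}
\item If $\hat F<F_*$, then $G(\cdot,\hat F)$ has no zeros. Hence $\Crit^*=0$.
\item If $F_*<\hat F\leqslant\frac14$, then it has two simple zeros. By Proposition~\ref{finite}, each accounts for at most one critical orbit.
\item If $\hat F=F_*$, then it has a single zero $\hat\tau>0$, which is double. Near it, $\partial^2\Psi$ is close to $\hat\tau^2\partial_\tau^2G(\hat\tau,F_*)>0$ by \eqref{conv}. By Rolle's theorem there are at most two critical orbits.
\end{itemize}
Thus $\Crit^*\leqslant2$ for $F_*\leqslant\hat F\leqslant\frac14$.

For the lower bound, fix $F\in(F_*,\frac14)$. Choose $0<\tau_1<\tau_2<\tau_3$ at which $G(\cdot,F)$ has the signs $+,-,+$. For small $D<0$ the period annulus fills the half-plane $z>0$, so it contains the orbits with $\tau=\tau_i$. By \eqref{conv}, $T'$ has the same three signs at these orbits. This gives two critical orbits, whose energies tend to infinity as $D\to0^-$.

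A diagonal choice now gives two such critical sequences for every $\hat F\in[F_*,\frac14]$. Their orbits lie in the half-plane and eventually surround any compact subset of it. So they tend to its boundary, which is $\Pi_{\hat\mu}$. Hence $\Crit\geqslant2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
The first assertion follows from Theorems~\ref{A} and~\ref{MV}. For the second, by \cite{GGV} and Theorem~\ref{rect} it suffices to find a bound near each point $\hat\mu$ of the compact rectangle $[-7,2]\times[0,4]$.

We claim that $\Crit^*(\hat\mu)\leqslant2$. On $\Sigma$ this is Theorem~\ref{A}. Outside $\Sigma$, by Theorem~\ref{MV}, it suffices to see that escaping sequences tend to $\Pi_{\hat\mu}$. For these parameters $\Pi_{\hat\mu}$ is a saddle loop, the boundary of the half-plane, or a branch of a conic closed at infinity; see the phase portraits in \cite{MMV}. In each case the complement in $\mathbb{RP}^2$ of the closure of $\PA_{\hat\mu}$ is connected and contains $\{x>1\}$.

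Take a connected compact subset of this complement that meets $\{x>1\}$. For $\mu$ near $\hat\mu$ it misses $\Pi_\mu$ by continuity, and therefore it misses $\PA_\mu$. Escaping orbits also eventually surround any compact subset of $\PA_{\hat\mu}\cup\{0\}$. So they accumulate only on $\Pi_{\hat\mu}$. Conversely, each point of $\Pi_{\hat\mu}$ is close both to points surrounded by $\gamma_n$ and to points of $\Pi_{\mu_n}$, and hence it is close to $\gamma_n$. This proves the claim.

So there is $E_0<E^*(\hat\mu)$ such that, for $\mu$ near $\hat\mu$, at most two critical orbits have $E>E_0$. The function $T$ is analytic in $(E,\mu)$ on a neighbourhood of $[0,E_0]\times\{\hat\mu\}$, because the center is nondegenerate. By Gabrielov's theorem \cite{Gab}, the fibres of a compact semianalytic set under a projection have a uniformly bounded number of connected components. Hence the number of isolated zeros of $T'$ in $[0,E_0]$ is bounded for $\mu$ near $\hat\mu$.
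\end{proof}

We end with a comment on what remains open. The constant $n_0$ comes from a compactness argument and is not explicit, so Chicone's conjecture is not proved here. The bound two is now known at both boundaries of the period annulus, for all parameters. What is missing is control of the multiple critical periodic orbits in the interior.

\end{document}
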